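\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Normal numbers from Hardy field functions at the primes]{Normal numbers from Hardy field functions at the primes and their exact discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_q(f)$ be the concatenation of the $q$-ary expansions of $\fl{f(p)}$ over the primes $p$. For a pseudo-polynomial $f$, Madritsch bounded the error in each block frequency by $O(1/\log N)$. We decide the normality of $\tau_q(f)$ for every Hardy field function of polynomial growth. If $f$ grows at least like a power, we show that the full discrepancy has exact order $1/\log f(N)$ for all large $N$. We give an asymptotic formula for it unless $f$ is within $O(\log x)$ of a rational polynomial. Under an analyticity condition the results hold up to growth $\exp((\log x)^{3/2-\varepsilon})$. Without it, normality can fail as soon as the growth is superpolynomial.
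\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $q\ge2$. For $\theta\in[0,1)$ and an interval $U=[y_1,y_2)\subset[0,1)$ of length $|U|$, put
\[
\Delta_N(\theta,U)=\#\{0\le n<N:\{q^n\theta\}\in U\}-N|U|.
\]
The discrepancy of $\theta$ is $D_N(\theta)=\sup_U|\Delta_N(\theta,U)|/N$. If $U$ is restricted to the intervals $[bq^{-\ell},(b+1)q^{-\ell})$, we obtain instead $\mathcal R_{N,\ell}(\theta)$, the largest error in the frequency of a block of $\ell$ digits. The number $\theta$ is normal in base $q$ if $\mathcal R_{N,\ell}(\theta)\to0$ for each $\ell$, or equivalently if $D_N(\theta)\to0$.

The classical examples arise by writing the expansions of $\fl{f(1)},\fl{f(2)},\dots$ one after another. Champernowne \cite{Ch} took $f(x)=x$, and Davenport and Erd\H os \cite{DE} took integer-valued polynomials. For rational polynomials Schiffer \cite{Sc} obtained the error term $O(1/\log N)$ and showed that it cannot be improved in general; see also Becher and Graus \cite{BG} on Champernowne's number. Nakai and Shiokawa \cite{NS90,NS92} treated real polynomials and pseudo-polynomials. The latter are the finite sums $\sum\alpha_ix^{\beta_i}$ with positive leading coefficient and positive exponents, not all of them integers.

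Our subject is the analogue for primes,
\[
\tau_q(f)=0.\fl{f(2)}_q\fl{f(3)}_q\fl{f(5)}_q\fl{f(7)}_q\dots,
\]
where $\fl{\cdot}_q$ is the $q$-ary expansion of the integer part. Normality is due to Copeland and Erd\H os \cite{CE} for $f(x)=x$, to Nakai and Shiokawa \cite{NS97} for rational polynomials, to Madritsch, Thuswaldner and Tichy \cite{MTT} for entire functions of small logarithmic order, and to Madritsch and Tichy \cite{MT} for $\alpha x^\beta$. The result closest to ours is the following.

\begin{thm}[{Madritsch \cite[Theorem 1.2]{Ma}}]\label{thm:old}
If $f$ is a pseudo-polynomial, then $\mathcal R_{N,\ell}(\tau_q(f))\ll1/\log N$ for each fixed $\ell$.
\end{thm}

We determine the true size of the discrepancy, for a much larger class of functions. A Hardy field is a field of germs at $+\infty$ of real functions that is closed under differentiation. By a \emph{Hardy function} we mean a function $f\colon[2,\infty)\to[1,\infty)$ that tends to infinity and whose germ lies in a Hardy field. Its \emph{order} is
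\[
\beta=\lim_{x\to\infty}\frac{\log f(x)}{\log x}\in[0,\infty].
\]
We call a Hardy function $f$ \emph{admissible} if either
\begin{enumerate}
\item $\beta<\infty$, or
\item $\beta=\infty$ and $\phi(u)=\log f(e^u)$ extends holomorphically to a region $|u|>u_0$, $|\arg u|<\delta_0$, in which $\phi(u)\ll|u|^\sigma$ for some $\sigma<3/2$.
\end{enumerate}
The first class contains the pseudo-polynomials, the real polynomials that tend to $+\infty$, and functions such as $x^2\log x$, $x^3+\log\log x$ and $\exp\sqrt{\log x}$. The second contains $x^{\log\log x}$ and $\exp((\log x)^\gamma)$ for $1<\gamma<3/2$. Values on an initial interval play no role. Our main result is the following.

\begin{thm}\label{thm:order}
Let $f$ be admissible with $\beta>0$. There is an $\ell_0$ such that, for every fixed $\ell\ge\ell_0$ and all sufficiently large $N$,
\[
\frac1{\log f(N)}\ll_\ell\mathcal R_{N,\ell}(\tau_q(f))\le D_N(\tau_q(f))\ll\frac1{\log f(N)}.
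\]
\end{thm}

For pseudo-polynomials this makes Theorem \ref{thm:old} uniform in $\ell$ and shows that it is sharp for every such $f$ and every large $N$. The Copeland--Erd\H os number is covered as well. For $f(x)=\exp((\log x)^\gamma)$ with $1<\gamma<3/2$ the discrepancy has the smaller order $(\log N)^{-\gamma}$.

The second result includes the functions of order zero. It settles the question of normality for all Hardy functions of polynomial growth.

\begin{thm}\label{thm:criterion}
Let $f$ be admissible and let $a=\lim\log f(x)/\log\log x\in[0,\infty]$. Then
\[
\limsup_{N\to\infty}D_N(\tau_q(f))=\min(1,1/a).
\]
In particular, $\tau_q(f)$ is normal in base $q$ if and only if $f$ grows faster than every power of $\log x$.
\end{thm}

The order of magnitude can be refined to an asymptotic formula when
\begin{equation}\label{generic}
|f(x)-Q(x)|/\log x\to\infty\qquad\text{for every }Q\in\Q[x].
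\end{equation}
This holds for all pseudo-polynomials and whenever $\beta=\infty$. Let $\mu(z)=zq^{-\fl{\log_qz}-1}\in[1/q,1)$ be the mantissa of $z>0$. For $0\le y\le1$ and real $t$ set
\[
B_{\beta,t}(y)=\begin{cases}
\operatorname{meas}\{v\in(0,1):\mu(q^tv^\beta)<y\},&0<\beta<\infty,\\
\log_q\max(1,qy),&\beta=\infty.
\end{cases}
\]
With the $1$-periodic function $G(y)=B_{\beta,t}(\{y\})-\{y\}$, define
\begin{equation}\label{Psi}
\Psi_{\beta,t}(y)=\sum_{j\ge1}\frac{G(q^jy)}{q^j}
+\sum_{i\ge0}\ \sum_{0\le b<q^i}\Bigl(G\Bigl(\frac{b+y}{q^i}\Bigr)-G\Bigl(\frac b{q^i}\Bigr)\Bigr).
\end{equation}

\begin{thm}\label{thm:asymptotic}
Let $f$ be admissible with $\beta>0$, and assume \eqref{generic}. Put $t_N=\log_qf(\beta^{-1}N\log q)$ if $\beta<\infty$, and $t_N=0$ otherwise. Then, uniformly for $0\le y\le1$,
\[
\frac{\Delta_N(\tau_q(f),[0,y))}N=\frac{\Psi_{\beta,t_N}(y)+o(1)}{\log_qf(N)}.
\]
Hence $D_N(\tau_q(f))\sim\Phi_\beta(t_N)/\log_qf(N)$, where $\Phi_\beta(t)=\max\Psi_{\beta,t}-\min\Psi_{\beta,t}$ is positive, continuous and $1$-periodic. For $\beta=\infty$ it is constant, and
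\[
\Psi_{\infty,t}(y)=\sum_{j\ge0}q^{-j}G(q^jy)-\log_q\Gamma(1+y).
\]
\end{thm}

The last result shows that polynomial growth is the limit for general Hardy functions.

\begin{thm}\label{thm:counter}
Let $F$ be a Hardy function of infinite order with $F(x)\le e^x$. There is a Hardy function $f\sim F$ such that, for every $q\ge2$, the number $\tau_q(f)$ is not normal in base $q$.
\end{thm}

\begin{rem}
The exponent $3/2$ is the usual limit of Vinogradov's method, as in Karatsuba's work \cite{Ka71} on distribution modulo one. We do not know whether it is optimal under our analyticity condition. For instance, the case $f(x)=x^{\log x}$ remains open.
\end{rem}

As in \cite{NS97,Ma}, we study each digit position separately. Section \ref{sec:prelim} states the central estimate, Theorem \ref{thm:central}, and deduces the upper bound in Theorem \ref{thm:order} as well as Theorem \ref{thm:criterion}. Sections \ref{sec:partI} to \ref{sec:partII} prove that estimate. The main inputs are a theorem of Matom\"aki and Shao \cite{MS} when $\beta<\infty$, and Vinogradov's mean value theorem when $\beta=\infty$. The last three sections contain the asymptotic formula, the lower bound and the counterexamples.

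\section{Preliminaries}\label{sec:prelim}

The letter $p$ denotes a prime, $\pi(I)$ is the number of primes in $I$, and $e(x)=e^{2\pi ix}$. Until Section \ref{sec:counter} the function $f$ is admissible, and we omit $\tau_q(f)$ from the notation. We let $X$ be large, put $L=\log X$, and let $A$ be an arbitrarily large constant. Implied constants may depend on $q$, $f$ and $A$.

We use the Siegel--Walfisz theorem in short intervals (see \cite{Hux,PPS}). For an interval $I\subset[X,2X]$, $b\le L^A$ and $(n,b)=1$, it gives
\begin{equation}\label{pnt}
\#\{p\in I:p\equiv n\bmod b\}=\frac1{\varphi(b)}\int_I\frac{dt}{\log t}+O\bigl(|I|L^{-A}+X^{5/8}\bigr).
\end{equation}

Every Hardy field lies in one that contains $\R(x)$ and is closed under $\exp$ and under $\log$ of positive elements. Its members are eventually monotone, and their quotients have limits in $[-\infty,\infty]$; see \cite{Ro}. Put $\kappa(x)=xf'(x)/f(x)$. By l'H\^opital's rule, $\kappa(x)\to\beta$.

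\begin{lem}\label{lem:hardy}
If $\beta<\infty$, then $f'(x)=x^{\beta-1+o(1)}$, and for each $r\ge2$
\[
x^{r-1}f^{(r)}(x)/f'(x)\to(\beta-1)(\beta-2)\cdots(\beta-r+1).
\]
\end{lem}

\begin{proof}
Call the quotient $v_r$. L'H\^opital's rule applied to $xf'/f$ gives $v_2\to\beta-1$, and the first claim follows by integration. If $v_r$ has a finite limit, then $xv_r'\to0$, since otherwise $|v_r|\gg\log x$. The identity $v_{r+1}=xv_r'+(v_2-r+1)v_r$ completes the induction.
\end{proof}

\begin{lem}\label{lem:sector}
If $\beta=\infty$, then for large real $u$ we have $\phi'(u)\ll u^{\sigma-1}$ and $u^{-9/8}\le\phi''(u)\le u^{-1/2}$. Moreover $\phi''(u+t)\sim\phi''(u)$ uniformly for complex $|t|\le u^{1/8}$.
\end{lem}

\begin{proof}
Cauchy's inequalities give $\phi^{(i)}(u+t)\ll u^{\sigma-i}$ for $i\le3$. The quotient $\phi''(\log x)/(\log x)^{-9/8}$ has a limit. This limit is $+\infty$, because $\phi'(\log x)=\kappa(x)\to\infty$. Finally, $\phi''(u+t)-\phi''(u)\ll u^{-11/8}$.
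\end{proof}

In both cases we conclude that, for $X\le x\le2X$,
\begin{equation}\label{regular}
f'(X)\ll f'(x)\le f'(X)X^{o(1)},\quad\kappa(x)\asymp\kappa(X)\ll L^{1/2},\quad\log f(x)\ll L^{3/2}.
\end{equation}
By \eqref{pnt}, consecutive primes $p,p'$ therefore satisfy $f(p')\sim f(p)$. In particular, the expansion defining $\tau_q(f)$ does not end in an infinite run of the digit $q-1$.

Let $P$ be the prime whose word $\fl{f(P)}_q$ contains the $N$-th digit. For fixed $\varepsilon>0$ we have $\log f(\varepsilon P)\sim\log f(P)$. Hence
\begin{equation}\label{NP}
N\sim\pi(P)\log_qf(P),\qquad\text{and}\qquad\log f(N)\sim\log f(P)\quad\text{if }\beta>0.
\end{equation}
The second relation uses \eqref{regular} and $\log(N/P)\ll\log\log P$.

Let $J(p)$ be the length of $\fl{f(p)}_q$. For $1\le j\le J(p)$, let $y_{p,j}\in[0,1)$ be the tail of $\tau_q(f)$ that starts with the last $j$ digits of this word. These tails are the points $\{q^n\tau_q(f)\}$, and
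\begin{equation}\label{tail}
|y_{p,j}-\{q^{-j}f(p)\}|\le q^{-j}.
\end{equation}
Cut $(\sqrt P,P]$ at the points $P/2^i$ and at the points where $f$ is a power of $q$. This gives intervals $I$ on each of which the word length has a constant value $J(I)$. A dyadic range $(Y,2Y]$ meets $O(1+\kappa(Y))$ of them. With
\[
E(I,j,U)=\#\{p\in I:y_{p,j}\in U\}-|U|\pi(I)
\]
we have
\begin{equation}\label{decomp}
\Delta_N(U)=\sum_I\sum_{j=1}^{J(I)}E(I,j,U)+O(P^{2/3}).
\end{equation}

The central estimate is the following. The factor $|U|$ in its first error term is needed for the lower bound.

\begin{thm}\label{thm:central}
There is $c=c(f)\in(0,1)$ such that, for all intervals $I\subset[X,2X]$ and $U\subset[0,1)$ and all $j\ge1$,
\begin{equation}\label{central}
\#\{p\in I:\{q^{-j}f(p)\}\in U\}-|U|\pi(I)\ll\frac{|U|q^j}{f'(X)L}+\frac{|I|}{q^{cj}L}+\frac X{L^A}.
\end{equation}
\end{thm}

Apply this to an interval $I$ of our partition, with $X=\inf I$. Then $L\asymp\log P$ and $f(X)\asymp q^{J(I)}$. In view of \eqref{tail}, we enlarge or shrink $U$ by $O(q^{-j})$ and obtain
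\begin{equation}\label{E}
E(I,j,U)\ll\frac X{\kappa(X)L}\cdot\frac{|U|q^j+1}{q^{J(I)}}+\frac{|I|}{q^{cj}L}+\frac X{L^5}.
\end{equation}
There are $O(L^3)$ pairs $(I,j)$, so the last term contributes $O(P/L^2)$ in total.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:order}]
Since $\beta>0$, we have $\sum_IX/\kappa(X)\ll P$ and $J(I)\gg\log P$. Summing \eqref{E} gives, for all $J_1,J_2\ge0$,
\begin{equation}\label{middle}
\sum_I\sum_{J_1<j\le J(I)-J_2}|E(I,j,U)|\ll\pi(P)\Bigl(q^{-cJ_1}+|U|q^{-J_2}+\frac1{\log P}\Bigr).
\end{equation}
Take $J_1=J_2=0$ and use \eqref{decomp} and \eqref{NP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $\beta>0$, then $a=\infty$ and we have just shown that $D_N\to0$. So let $\beta=0$. Then $\kappa$ eventually decreases to $0$, and $\sum_IX\ll P$. Put $m=\lceil\log_q(1/\kappa(P))\rceil$ and $J=J(P)$.

By l'H\^opital's rule, $\kappa(x)\log x\to a$. Thus $m-\log_q\log P$ is bounded if $0<a<\infty$, bounded above if $a=\infty$, and bounded below if $a=0$. In each case $\min(1,m/J)\to\min(1,1/a)$.

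By \eqref{E}, the terms of \eqref{decomp} with $j\le J(I)-m$ contribute $O(\pi(P))$. The others contribute at most $m\pi(P)$. Since $N\sim J\pi(P)$ and $D_N\le1$, we get $\limsup D_N\le\min(1,1/a)$.

Conversely, for large $J$ let $P$ be the last prime with $f(P)<q^J$, and let $N$ mark the end of its word. For $\varepsilon P<p\le P$ we have
\[
0<q^J-f(p)\ll_\varepsilon Pf'(P)\ll q^{J-m}.
\]
So the word of $p$ begins with $\min(m,J)-O_\varepsilon(1)$ digits $q-1$. For fixed $\ell$, the block of $\ell$ such digits therefore has frequency at least $(1-\varepsilon)\min(1,1/a)-o(1)$, whereas its expected frequency is $q^{-\ell}$. Now let $\varepsilon\to0$ and $\ell\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:central}, Part I}\label{sec:partI}

The most significant digits, those with $q^j\ge X^{2/3}f'(X)$, can be counted directly. By \eqref{regular}, the set of $t\in I$ with $\{q^{-j}f(t)\}\in U$ is a union of at most $X^{1/3+o(1)}$ intervals. Apply \eqref{pnt} to each of them and to $I$. Since $1/3+5/8<1$, the left side of \eqref{central} equals
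\[
\int_I\bigl(\mathbf 1_U(\{q^{-j}f(t)\})-|U|\bigr)\frac{dt}{\log t}+O(XL^{-A}).
\]
Substitute $y=q^{-j}f(t)$. The integral of $\mathbf 1_U(\{y\})-|U|$ over any interval is $O(|U|)$. The weight $q^j/(f'(t)\log t)$ is monotone, and it is $O(q^j/(f'(X)L))$. The second mean value theorem now gives \eqref{central} in this range.

For the other positions we introduce
\[
S(I,\lambda)=\sum_{p\in I}e(\lambda f(p)).
\]
By the Erd\H os--Tur\'an inequality, for each integer $V\ge1$ the left side of \eqref{central} is
\begin{equation}\label{ET}
\ll\frac{\pi(I)}V+\sum_{\nu=1}^V\frac{|S(I,\nu q^{-j})|}\nu.
\end{equation}
When $q^j<X^{2/3}f'(X)$, each frequency $\lambda=\nu q^{-j}$ satisfies
\begin{equation}\label{range}
\lambda Xf'(X)\ge X^{1/3}.
\end{equation}

\section{Exponential sum estimates}\label{sec:exp}

In this section $I\subset[X,2X]$ is an interval and $\lambda$ satisfies \eqref{range}.

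\subsection{Polynomial growth}
Here it is essential not to lose a logarithm in the first term of the estimate.

\begin{prop}\label{prop:poly}
Let $\beta<\infty$ and $K=\lceil5\beta\rceil+5$. For $\lambda\le1$,
\[
S(I,\lambda)\ll|I|L^{-1}\lambda^{1/(2K)}+XL^{-A}.
\]
\end{prop}

We work on short intervals, where $f$ is close to a polynomial.

\begin{lem}\label{lem:local}
There is $A'=A'(A,K)$ with the following property. Let $x$ be an integer and $H=x^{4/5}$, with $[x,x+H]\subset[X,2X]$. Let $g(n)=\sum_{r=1}^Ka_r(n-x)^r$ with real $a_r$, and put $\Sigma=\sum_{x<p\le x+H}e(g(p))$. Then either $\Sigma\ll HL^{-A}$, or there are integers $1\le b\le L^{A'}$ and $u_1,\dots,u_K$ such that
\begin{equation}\label{major}
|ba_r-u_r|\le L^{A'}H^{-r}\qquad(1\le r\le K)
\end{equation}
and $\Sigma\ll HL^{-1}b^{-1/(2K)}+HL^{-A}$.
\end{lem}

\begin{proof}
Matom\"aki and Shao \cite[Theorem 1.3]{MS} prove the following for $H=x^\theta$ with fixed $\theta>2/3$. If $|\sum_{x<n\le x+H}\Lambda(n)e(g(n))|\ge H(\log x)^{-A}$, then \eqref{major} holds for some $b\le L^{A'}$, where $A'=O_K(A)$. Their sum equals $\Sigma\log x+O(X^{3/5})$. We may therefore assume \eqref{major} and, after dividing by a common factor, that $\gcd(b,u_1,\dots,u_K)=1$.

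Put $Q(n)=\sum u_r(n-x)^r$. The derivative of $g-Q/b$ is $O(L^{A'}/H)$ on $[x,x+H]$. Partial summation and \eqref{pnt}, used with a larger $A$, give
\[
\Sigma\ll\frac H{\varphi(b)L}\Bigl|\sum_{\substack{n\bmod b\\(n,b)=1}}e\Bigl(\frac{Q(n)}b\Bigr)\Bigr|+HL^{-A}.
\]
We use Hua's bound \cite{Hua}: if the nonconstant coefficients of a rational polynomial $R$ of degree at most $K$ have least common denominator $b'$, then the mean of $e(R(n))$ over a period is $O_\varepsilon((b')^{-1/K+\varepsilon})$. For $d\mid b$ and $R(n)=Q(dn)/b$ we have $b/d^K\le b'\le b$. So the multiples of $d$ modulo $b$ contribute $O_\varepsilon(b^{1-1/K+\varepsilon})$. By M\"obius inversion, the sum over reduced classes is $O_\varepsilon(b^{1-1/K+2\varepsilon})$, which suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Apart from $O(X^{4/5})$ integers, split $I$ into intervals as in Lemma \ref{lem:local}. On one of them take $a_r=\lambda f^{(r)}(x)/r!$. By Lemma \ref{lem:hardy}, $\lambda f(n)=\lambda f(x)+g(n)+O(1/X)$. It is therefore enough to show that \eqref{major} implies $b\gg1/\lambda$.

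Under \eqref{major}, no $r\le K$ can satisfy
\begin{equation}\label{forbidden}
X^{-3r/4-o(1)}\le|a_r|\le X^{-1/4}.
\end{equation}
Indeed, the upper bound forces $u_r=0$, and then $|a_r|\le L^{A'}X^{-4r/5}$.

Put $T=\lambda Xf'(X)\ge X^{1/3}$, and let $r\ge1$ be minimal with $T\le X^{r-1/2}$. Then $r\le K$ and $X^{-3r/4}\le TX^{-r}\le X^{-1/2}$. If $\beta\notin\{1,\dots,r-1\}$, Lemma \ref{lem:hardy} gives $|a_r|\asymp TX^{-r}$, which is excluded by \eqref{forbidden}.

Thus $\beta=k$ is an integer with $1\le k<r$. By the minimality of $r$,
\[
a_k\asymp TX^{-k}>X^{-1/2},\qquad\lambda\ge X^{-1/2-o(1)}.
\]
Suppose that $f^{(k)}$ is unbounded. It is then eventually a Hardy function of order $0$, so $f^{(k+1)}(x)=x^{-1+o(1)}$ by Lemma \ref{lem:hardy}. This gives $X^{-3/2-o(1)}\le a_{k+1}\le X^{-1+o(1)}$, which is again excluded.

Hence $f^{(k)}$ is bounded, and $X^{-1/2}\ll a_k\ll\lambda$. The lower bound and \eqref{major} show that $u_k\ne0$. So $ba_k\ge1/2$, and $b\gg1/\lambda$.
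\end{proof}

\subsection{Superpolynomial growth}

\begin{prop}\label{prop:super}
If $\beta=\infty$ and $\lambda\le X$, then $S(I,\lambda)\ll XL^{-A}$.
\end{prop}

We need derivatives whose order grows with $X$. They may vanish when $\kappa$ is close to an integer, so we have to allow an exceptional set.

\begin{lem}\label{lem:deriv}
Let $w(x)$ be $f(x)$, or $f(e^\eta x)-f(x)$ with $L^{-A}\le\eta\le1$, and let $1\le r\le L^{1/2}$. On $[X,3X]$ the quantity $|x^rw^{(r)}(x)/r!|$ is at most $f(X)X^{o(1)}$. Outside an interval of length $O(XL^{-A})$, it is at least $f(X)X^{-o(1)}$. Both bounds are uniform in $r$ and $\eta$.
\end{lem}

\begin{proof}
For $|z-x|\le x/2$ we have $|w(z)|\le f(X)\exp(O(L^{1/2}))$. The upper bound follows from Cauchy's inequality.

For the lower bound, note that $r!=X^{o(1)}$. Put $x=e^u$, $W(u)=w(e^u)$ and $Q(y)=y(y-1)\cdots(y-r+1)$, and let $\partial$ denote differentiation. Then $x^rw^{(r)}(x)=Q(\partial)W(u)$. Let $n$ be an integer nearest to $\phi'(L)$. Set $\widetilde Q=(y-n)Q$ if $n<r$, and $\widetilde Q=Q$ otherwise. We claim that
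\begin{equation}\label{claim}
|\widetilde Q(\partial)e^\phi|\gg f(X)L^{-2},\qquad|\partial\widetilde Q(\partial)e^\phi|\gg f(X)L^{-2}\qquad\text{on }[L,L+3].
\end{equation}

Both $\widetilde Q$ and $y\widetilde Q$ have the form $(y-n)^\rho R(y)$ with $\rho\in\{0,2\}$. Here $R$ is monic, and its roots are integers in $[0,r)$ other than $n$, each of multiplicity at most $2$. Fix $u\in[L,L+3]$ and write $\kappa=\phi'(u)$. Then $|\kappa-n|\le2/3$. Hence $|R(\kappa)|\gg1$, and the sum of $1/|\kappa-i|$ over the roots $i$ of $R$ is $O(\log L)$. It follows that
\[
R(\kappa+y)=R(\kappa)\sum_{s\ge0}v_sy^s,\qquad v_0=1,\quad|v_s|\le\frac{(O(\log L))^s}{s!}.
\]
Define
\begin{align*}
h(t)&=e^{-\phi(u)-\kappa t}\bigl((\partial-n)^\rho e^\phi\bigr)(u+t)\\
&=e^{\phi(u+t)-\phi(u)-\kappa t}\bigl((\phi'(u+t)-n)^2+\phi''(u+t)\bigr)^{\rho/2}.
\end{align*}
For complex $|t|\le L^{1/8}$, Lemma \ref{lem:sector} shows that the exponential factor is $1+o(1)$ and that $\phi'(u+t)=\kappa+o(\phi''(u)^{1/2})$. So $h(t)\sim h(0)\gg L^{-2}$ on this disc, and $h^{(s)}(0)\ll s!L^{-s/8}h(0)$. Therefore
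\[
\bigl((\partial-n)^\rho R(\partial)e^\phi\bigr)(u)=e^{\phi(u)}R(\kappa)\sum_sv_sh^{(s)}(0)\sim e^{\phi(u)}R(\kappa)h(0).
\]
This proves \eqref{claim}.

By \eqref{claim} and the mean value theorem, $|\widetilde Q(\partial)W|\gg f(X)L^{-A-2}$ on $[L,L+2]$. If $n\ge r$, we are done. Otherwise the function $e^{-n(u-L)}Q(\partial)W$ has derivative $e^{-n(u-L)}\widetilde Q(\partial)W$, whose absolute value is at least $f(X)X^{-o(1)}$. The function is thus monotone, and it obeys a lower bound of the same form outside a $u$-interval of length $L^{-A}$.
\end{proof}

Let $\mathcal J_{s,k}(Y)$ count the solutions of $\sum_{i=1}^s(x_i^r-y_i^r)=0$ for $1\le r\le k$ in integers $1\le x_i,y_i\le Y$.

\begin{lem}[{Vinogradov's mean value theorem, \cite[Chapter VI]{Ka93}}]\label{lem:vmvt}
There is an absolute constant $C$ such that, for $k\ge2$, $s=10k^2$ and $Y\ge1$,
\[
\mathcal J_{s,k}(Y)\le k^{Ck^3}Y^{2s-k(k+1)/2+e^{-10}k^2}.
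\]
\end{lem}

The next proof is the classical argument of Vinogradov and Korobov.

\begin{lem}\label{lem:vk}
Let $w$ be as in Lemma \ref{lem:deriv}, let $\lambda\le X$, and let $1\le d\le2X^{2/3}$. Then
\[
\sum_{m:\,dm\in I}e(\lambda w(dm))\ll(X/d)L^{1-A}.
\]
\end{lem}

\begin{proof}
Put $M=X/d$ and write $\lambda f(X)=M^\vartheta$. By \eqref{range}, $1/4\le\vartheta\ll L^{\sigma-1}$. Take
\[
k=\lceil40\vartheta\rceil\le44\vartheta,\qquad s=10k^2,\qquad Y=\fl{M^{19/40}},
\]
and note that $k+1\le L^{1/2}$. Replace $m$ by $m+ab$ and average over $1\le a,b\le Y$, at a cost of $O(M^{19/20})$. By Lemma \ref{lem:deriv}, the Taylor expansion of the phase to degree $k$ has remainder $O(M^{-\vartheta})$. We are left with the sums
\[
Z=\sum_{a,b\le Y}e\Bigl(\sum_{r=1}^k\alpha_ra^rb^r\Bigr),\qquad\alpha_r=\frac{\lambda d^rw^{(r)}(dm)}{r!}.
\]
After discarding $O(kML^{-A})$ values of $m$, the same lemma gives $|\alpha_r|=M^{\vartheta-r+o(1)}$ for all $r\le k$.

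Apply H\"older's inequality with exponent $2s$, first in $a$ and then in the power sums of the resulting $2s$ variables $b$. This gives the standard bound
\[
|Z|^{4s^2}\le Y^{8s^2-4s}\mathcal J_{s,k}(Y)^2\prod_{r=1}^k\Pi_r,\qquad
\Pi_r=\sum_{|h|<sY^r}\min\bigl(2sY^r,\|\alpha_rh\|^{-1}\bigr),
\]
where $\|\cdot\|$ is the distance to the nearest integer. Trivially $\Pi_r\le4s^2Y^{2r}$. For $2\vartheta\le r\le10\vartheta$, split the range of $h$ into runs of length about $1/|\alpha_r|$. This gives
\[
\Pi_r\le X^{o(1)}(1+|\alpha_r|Y^r)(Y^r+|\alpha_r|^{-1})\le Y^{2r}M^{-\vartheta/2+o(1)}.
\]
There are at least $8\vartheta-1\ge4\vartheta$ such $r$. Also $k^{2Ck^3}=M^{o(\vartheta^2)}$ and $Y^{2e^{-10}k^2}\le M^{\vartheta^2/10}$. Lemma \ref{lem:vmvt} now yields $(|Z|/Y^2)^{4s^2}\le M^{-\vartheta^2}$. So $|Z|\le Y^2\exp(-c'L^{3-2\sigma})$ for some $c'>0$, which suffices because $\sigma<3/2$.
\end{proof}

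\begin{proof}[Proof of Proposition \ref{prop:super}]
By partial summation it is enough to bound $\sum_{n\in I}\Lambda(n)e(\lambda f(n))$ for every $I$. We use Vaughan's identity \cite[Section 13.4]{IK} with both parameters equal to $X^{1/3}$. In the type I sums the outer variable is $d\le X^{2/3}$. By Lemma \ref{lem:vk} with $w=f$, they contribute $XL^{O(1)-A}$.

There remain $O(L)$ type II sums
\[
\sum_{D<d\le2D}\ \sum_{m:\,dm\in I}a_db_me(\lambda f(dm)),
\]
in which $X^{1/3}\le d\le2X^{2/3}$, $a_d\ll L$, and $|b_m|$ is at most the number of divisors of $m$. By Cauchy's inequality, the square of such a sum is
\[
\ll\frac XDL^5\sum_{d_1\le d_2}\Bigl|\sum_{m:\,d_1m,\,d_2m\in I}e\bigl(\lambda f(d_2m)-\lambda f(d_1m)\bigr)\Bigr|.
\]
Put $\eta=\log(d_2/d_1)$. We estimate the $O(D^2L^{-A})$ pairs with $\eta<L^{-A}$ trivially, and the others by Lemma \ref{lem:vk}. The result is $O(X^2L^{6-A})$. Since $A$ is arbitrary, the proposition follows.
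\end{proof}

\section{Proof of Theorem \ref{thm:central}, Part II}\label{sec:partII}

Let $q^j<X^{2/3}f'(X)$. If $\beta=\infty$, take $V=\fl{L^A}$ in \eqref{ET}. By Proposition \ref{prop:super}, the left side of \eqref{central} is then $O(XL^{-A})$.

If $\beta<\infty$, take $V=\fl{\min(q^{j/2},L^A)}$. We have $\pi(I)\ll|I|/L+X^{5/8}$. By Proposition \ref{prop:poly}, the expression \eqref{ET} is
\[
\ll\frac{|I|}L\Bigl(q^{-j/2}+\sum_{\nu\le q^{j/2}}\frac{(\nu q^{-j})^{1/(2K)}}\nu\Bigr)+XL^{1-A}
\ll\frac{|I|}Lq^{-j/(4K)}+XL^{1-A}.
\]
Together with Section \ref{sec:partI}, this proves Theorem \ref{thm:central}.\qed

\section{The asymptotic formula}\label{sec:asym}

By \eqref{middle}, the main term comes from the digits near the junction of two words. We first find their joint distribution.

\begin{lem}\label{lem:joint}
Let $\beta>0$, assume \eqref{generic}, and put $t=\log_qf(P)$. For fixed $j\ge0$ and $b$, uniformly in $0\le y\le1$,
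\[
\#\{p\le P:\fl{f(p)}\equiv b\bmod q^j,\ \mu(f(p))<y\}=\bigl(q^{-j}B_{\beta,t}(y)+o(1)\bigr)\pi(P).
\]
\end{lem}

\begin{proof}
The congruence says that $\{q^{-j}f(p)\}$ lies in a given interval of length $q^{-j}$.

Suppose that $\beta<\infty$. Bergelson, Kolesnik and Son \cite{BKS} proved that a Hardy field function of polynomial growth satisfying \eqref{generic} is uniformly distributed modulo one along the primes. This applies to $q^{-j}f$. On $(\varepsilon P,P]$ the condition $\mu(f(x))<y$ defines $O_\varepsilon(1)$ intervals. On each of them the congruence therefore selects a proportion $q^{-j}$ of the primes, with error $o(\pi(P))$. Moreover $f(vP)/f(P)\to v^\beta$ uniformly for $\varepsilon\le v\le1$. Apply the prime number theorem and let $\varepsilon\to0$.

Suppose that $\beta=\infty$. The condition $\mu(f(x))<y$ cuts out a subinterval of each interval $I$ of our partition. By Section \ref{sec:partII}, the congruence selects a proportion $q^{-j}$ of its primes, with error $O(XL^{-A})$. It remains to find the distribution of the mantissa. Each range $q^{J-1}\le f(x)<q^J$ has length $\asymp x/\kappa(x)$, which is $o(x)$ and at least $x/\log x$. On it, $(\log f)'=\kappa(x)/x$ is constant up to a factor $1+o(1)$. By \eqref{pnt}, $\{\log_qf(p)\}$ is asymptotically uniform on each such range. The last, incomplete range contains $o(\pi(P))$ primes, and the claim follows.
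\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
The function $B_{\beta,t}(y)$ is continuous in $(t,y)$ and $1$-periodic in $t$. It vanishes for $y\le1/q$. The range $[1/q,1]$ splits into at most two intervals, on each of which its derivative is a bounded constant multiple of $y^{1/\beta-1}$. Thus $G'$ has bounded variation, uniformly in $t$, and mean zero. Comparing a Riemann sum with its integral shows that the $i$-th term in \eqref{Psi} is $O(q^{-i})$. So both series converge uniformly, and $\Psi_{\beta,t}(y)$ is continuous in $(t,y)$.

Let $U=[0,y)$ and $t=\log_qf(P)$. For fixed $i\ge0$, \eqref{tail} gives $y_{p,J(p)-i}=\{q^i\mu(f(p))\}+o(1)$. By Lemma \ref{lem:joint},
\[
\frac1{\pi(P)}\sum_IE(I,J(I)-i,U)=\sum_{0\le b<q^i}\Bigl(G\Bigl(\frac{b+y}{q^i}\Bigr)-G\Bigl(\frac b{q^i}\Bigr)\Bigr)+o(1).
\]
For fixed $j\ge1$ we have $y_{p,j}=q^{-j}(b+y_{p',J(p')})$, where $b$ is the least nonnegative residue of $\fl{f(p)}$ modulo $q^j$ and $p'$ is the next prime. Also $y_{p',J(p')}=\mu(f(p))+o(1)$, except for the $O(\log^2P)$ primes with $J(p')\ne J(p)$. Hence Lemma \ref{lem:joint} gives
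\[
\frac1{\pi(P)}\sum_IE(I,j,U)=\frac{\fl{q^jy}+B_{\beta,t}(\{q^jy\})}{q^j}-y+o(1)=\frac{G(q^jy)}{q^j}+o(1).
\]
Use these formulas for $i<J_1$ and $j\le J_1$, and use \eqref{middle} with $J_2=J_1$ for the remaining positions. Letting $P\to\infty$ and then $J_1\to\infty$, we obtain
\[
\Delta_N([0,y))=\pi(P)\bigl(\Psi_{\beta,t}(y)+o(1)\bigr)
\]
uniformly in $y$. If $\beta<\infty$, then \eqref{NP} gives $P\sim\beta^{-1}N\log q$, so $t=t_N+o(1)$. If $\beta=\infty$, then $t$ plays no role. The first assertion follows from \eqref{NP}.

The positivity of $\Phi_\beta$ follows from the lower bound in Theorem \ref{thm:order}, proved in the next section, because $(t_N)$ is dense modulo one when $\beta<\infty$. Finally, let $\beta=\infty$. The term $i=0$ of \eqref{Psi} is $G(y)$, and the terms $1\le i\le n$ add up to
\[
\sum_{1\le b<q^n}\log_q(1+y/b)-ny.
\]
By Euler's product this tends to $-\log_q\Gamma(1+y)$.
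\end{proof}

\section{The lower bound}\label{sec:lower}

No word begins with $0$, and this tends to make blocks of zeros too rare. The same effect is behind the lower bounds in \cite{Sc,BG}. When $f$ is close to a rational polynomial, the last digits of the words might compensate for it. We show that they are either too regular to do so, or so irregular that some block is too frequent.

\begin{lem}\label{lem:dichotomy}
Let $\beta>0$. One of the following holds as $P\to\infty$.
\begin{enumerate}
\item[(a)] There is an $M\ge0$ such that, for each fixed $j$, the distribution of $\fl{f(p)}\bmod q^j$ over $p\le P$ is within $o(1)$ of a distribution invariant under adding $q^M$.
\item[(b)] There is a $c_1>0$ such that, for each fixed $j$ and all large $P$, some class modulo $q^j$ contains $\fl{f(p)}$ for at least $c_12^{j/2}q^{-j}\pi(P)$ primes $p\in(P/2,P]$.
\end{enumerate}
\end{lem}

\begin{proof}
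Under \eqref{generic}, Lemma \ref{lem:joint} gives (a) with $M=0$. Otherwise $df=Q+g$ for an integer $d\ge1$, a nonconstant $Q\in\Z[x]$ and a function $g\ll\log x$. Since $g$ lies in a Hardy field, it is eventually monotone and $g'\ll1/x$. So each dyadic range splits into $O(1)$ intervals on which $\fl g$ has a constant value $m$. On such an interval
\begin{equation}\label{floor}
\fl{f(p)}=\fl{(Q(p)+m)/d},
\end{equation}
and modulo $q^j$ this depends only on $Q(p)\bmod dq^j$.

Suppose that $Q'$ has a zero $\xi\in\Z_\varpi^\times$ for some prime $\varpi\mid q$. Let $\varpi^t$ exactly divide $dq^j$, so that $t\ge j$. The conditions
\[
n\equiv\xi\bmod\varpi^{\lceil t/2\rceil},\qquad n\equiv1\bmod dq^j/\varpi^t
\]
define a reduced class of modulus at most $dq^j2^{-\fl{j/2}}$. By Taylor's formula, $Q(n)$ is constant modulo $dq^j$ on this class. One of the intervals in $(P/2,P]$ has length $\gg P$, and \eqref{pnt} gives (b).

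Suppose that there is no such zero. By compactness there is a $t$ such that the valuation $v=v_\varpi(Q'(n))$ is less than $t$ for all $\varpi\mid q$ and all $n\in\Z_\varpi^\times$. Then
\[
Q(n+\varpi^tz)=Q(n)+\varpi^{t+v}\bigl(uz+\varpi R(z)\bigr)
\]
with a unit $u$ and $R\in\Z_\varpi[z]$. The last bracket is an isometry of $\Z_\varpi$, so it preserves Haar measure. Hence the image under $Q$ of Haar measure on $\Z_\varpi^\times$ is invariant under translation by $\varpi^{2t}\Z_\varpi$.

By the Chinese remainder theorem, the distribution of $Q(n)\bmod dq^j$ over reduced classes $n$ is then invariant under adding $dq^{2t}$. (At primes not dividing $q$ this translation is trivial.) Apply \eqref{floor} and \eqref{pnt} on each of the $O(\log P)$ intervals covering $(\sqrt P,P]$. This gives (a) with $M=2t$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:order}]
Let $U$ be the interval belonging to a block of length $\ell$. Put $J_1=\lceil\ell/c\rceil$ and $E_j=q^\ell\pi(P)^{-1}\sum_IE(I,j,U)$. By \eqref{decomp} and \eqref{middle}, once $P$ is large in terms of $\ell$,
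\begin{equation}\label{low}
\frac{q^\ell\Delta_N(U)}{\pi(P)}=\sum_{j=1}^{J_1}E_j+O(1),
\end{equation}
with a constant independent of $\ell$ and $U$.

In case (a), take the block of $\ell$ zeros. If $j<\ell$, the first $\ell$ digits of $y_{p,j}$ include the leading digit of the next word. So $y_{p,j}\notin U$ and $E_j=-1+o(1)$. Under a distribution invariant under adding $q^M$, all digits except the last $M$ are independent and uniform. Hence $E_j\le q^M$ for $\ell\le j<\ell+M$, and $E_j=o(1)$ for $j\ge\ell+M$. So \eqref{low} is at most $-\ell+O(1)$.

In case (b), take the block given by the frequent class modulo $q^\ell$. Then $E_\ell\ge c_12^{\ell/2}-1$, while $E_j\ge-1$ for every $j$. So \eqref{low} is at least $c_12^{\ell/2}-O(\ell)$.

In either case $|\Delta_N(U)|\ge q^{-\ell}\pi(P)$ for $\ell\ge\ell_0$ and all large $N$. Now use \eqref{NP}.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

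The observation that Hardy field functions of superpolynomial growth can be integer-valued on the integers goes back to Boshernitzan; see \cite{Bo} and the discussion in \cite{Fr}. We need to prescribe a positive proportion of the digits. For this we construct a function that stays in a Hardy field under perturbations of size $F^{1/2}$. The argument follows Kaplansky's method of pseudo-convergent sequences \cite{Kap}, which is applied to Hardy fields in \cite{ADH}.

Put $\omega=F'/F$. Then $1/x\ll\omega\ll1$, and all derivatives of $\omega$ are eventually bounded. The derivation $\delta=\omega^{-1}d/dx$ satisfies $\delta F^a=aF^a$.

Let $K_0=\Q(F,F',F'',\dots)$ and $a_0=1$. Choose $a_0>a_1>\cdots$ with limit $1/2$, putting $K_{m+1}=K_m(a_{m+1},F^{a_{m+1}})$ at each step, in such a way that
\begin{equation}\label{new}
h/F^{a_{m+1}}\to0\text{ or }\pm\infty\qquad\text{for every }h\in K_m.
\end{equation}
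This is possible. All these germs lie in one Hardy field, $K_m$ is countable, and each $h$ excludes at most one value of $a_{m+1}$. Put $f_m=\sum_{i=0}^m2^{-i}F^{a_i}$ for $0\le m\le\infty$.

\begin{lem}\label{lem:flex}
If $g$ is smooth and $g^{(r)}\ll_rF^{1/2}$ for all $r\ge0$, then $f=f_\infty+g$ lies in a Hardy field.
\end{lem}

\begin{proof}
Fix $n$, and write $z=(f,\delta f,\dots,\delta^nf)$ and $z_m=(f_m,\dots,\delta^nf_m)\in K_m^{n+1}$. Since $F$ has infinite order, $\delta^rg\ll x^{O_r(1)}F^{1/2}=o(F^{a_m})$ for all $r$ and $m$. Hence
\[
z-z_m=O(F^{a_{m+1}}),\qquad z_{m+1}-z_m=2^{-m-1}F^{a_{m+1}}(1,a_{m+1},\dots,a_{m+1}^n).
\]
Call $R\in K_0[Z_0,\dots,Z_n]$ \emph{stable at $m$} if $R(z_m)\ne0$ and $R(z_m+h)\sim R(z_m)$ for every vector of functions $h=O(F^{a_{m+1}})$. Stability at $m$ implies stability at all larger indices.

We show by induction on the degree that each $R\ne0$ is stable at some index. This is clear in degree $0$. Otherwise, choose $m$ at which all nonzero partial derivatives $R_r=\partial R/\partial Z_r$ are stable. Let $C\in K_m$ be one of the $R_r(z_m)$ of largest growth. The limits $c_r=\lim R_r(z_m)/C$ are finite and not all zero. For $k\ge m$ and $h=O(F^{a_{k+1}})$, the mean value theorem gives
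\begin{equation}\label{linear}
\frac{R(z_k+h)}C=\frac{R(z_k)}C+\sum_rc_rh_r+o(F^{a_{k+1}}).
\end{equation}
Choose $k\ge m$ with $\sum_rc_ra_{k+1}^r\ne0$, and take $h=z_{k+1}-z_k$. The sum in \eqref{linear} is then a nonzero constant times $F^{a_{k+1}}$. By \eqref{new}, the term $R(z_k)/C\in K_k$ cannot cancel it. Thus $|R(z_{k+1})/C|\gg F^{a_{k+1}}$. Now \eqref{linear}, with $k+1$ in place of $k$, shows that $R$ is stable at $k+1$.

It follows that $R(z)$ is eventually nonzero for every $R\ne0$ and every $n$. So the nonzero elements of $K_0[f,\delta f,\delta^2f,\dots]$ are invertible as germs. The field of fractions of this ring is closed under $d/dx=\omega\delta$, and is therefore a Hardy field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For integers $n\ge2$ put
\[
M_n=\prod_{q\ge2}q^{\fl{2^{-q}\log_qF(n)}}\le F(n)^{1/2},
\]
and choose $0\le b_n<M_n$ with $f_\infty(n)+b_n\in M_n\Z$. Let $\psi\ge0$ be smooth and supported in $(-1/2,1/2)$, with $\psi(0)=1$. Set $g(x)=\sum_nb_n\psi(x-n)$.

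Since $\omega\ll1$, we have $F(x)\asymp F(n)$ for large $n$ and $|x-n|\le1$. So Lemma \ref{lem:flex} applies, and $f=f_\infty+g$ is a Hardy function with $f\sim F$.

For every $q$, the word $\fl{f(p)}_q$ ends in a run of zeros that makes up a proportion at least $2^{-q}-o(1)$ of its length. Each block of zeros therefore has upper frequency at least $2^{-q}$ in $\tau_q(f)$, however long the block is. Hence $\tau_q(f)$ is not normal in base $q$.
\end{proof}

\end{document}
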